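\documentclass[10pt, a4paper, reqno, oneside]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{corint}[thmint]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\fA}{\mathsf{A}}\newcommand{\fG}{\mathsf{G}}\newcommand{\fH}{\mathsf{H}}
\newcommand{\fK}{\mathsf{K}}\newcommand{\fL}{\mathsf{L}}\newcommand{\fS}{\mathsf{S}}
\newcommand{\ga}{\mathfrak{a}}\newcommand{\gc}{\mathfrak{c}}\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\gh}{\mathfrak{h}}\newcommand{\gk}{\mathfrak{k}}\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gm}{\mathfrak{m}}\newcommand{\gs}{\mathfrak{s}}\newcommand{\gt}{\mathfrak{t}}
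\newcommand{\cM}{\mathcal{M}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cX}{\mathcal{X}}
\renewcommand{\l}{\lambda}\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}\DeclareMathOperator{\Rm}{Rm}\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\pr}{pr}

\title[Invariant metrics with Ricci curvature bounded from above]{Diverging sequences of invariant metrics \\ with Ricci curvature bounded from above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the invariant metrics on a compact homogeneous space $\fG/\fH$ whose Ricci curvature satisfies a given upper bound. Up to constants depending only on the dimension, the largest Ricci eigenvalue agrees with the norm of the curvature tensor and with an explicit algebraic quantity attached to the torus fibrations of $\fG/\fH$. It follows that Pediconi's theorem on diverging sequences with bounded curvature holds under an upper Ricci bound alone, uniformly in $\fG$ and $\fH$, and with a sharp rate of approach to submersion metrics. We also obtain algebraic proofs of the Gap Theorem for compact homogeneous spaces and of the Palais-Smale condition, and a priori bounds for homogeneous Einstein metrics.
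\end{abstract}

\maketitle

\section{Introduction}

Let $M^m=\fG/\fH$ be a compact, connected, almost effective homogeneous space, where $\fG$ and $\fH$ are compact Lie groups, possibly disconnected. We write $\cM^{\fG}$ for the space of invariant metrics and $\cM^{\fG}_1$ for those of unit volume. We fix an $\Ad(\fG)$-invariant inner product $Q$ on the Lie algebra $\gg$ which equals minus the Killing form on $[\gg,\gg]$, and we let $\gm$ be the orthogonal complement of $\gh$. For $g\in\cM^{\fG}$, let $\l_1(g)$ be the smallest eigenvalue of $g$ with respect to $Q|_{\gm}$, and let $\rho(g)$ be the largest eigenvalue of its Ricci operator. A sequence in $\cM^{\fG}_1$ is {\it divergent} if it leaves every compact set, that is, if $\l_1\to0$ along it.

Divergent sequences arise in the variational approach to homogeneous Einstein metrics. B\"ohm, Wang and Ziller showed that if the Ricci tensor tends to zero along such a sequence, then the identity component $\fH^{o}$ lies in a larger subgroup with toral quotient \cite[Thm 2.1]{BWZ}. Pediconi proved that a two-sided bound on the sectional curvature suffices, and that it yields a closed subgroup $\fH\subsetneq\fK\subset\fG$ such that $\fK/\fH$ itself is a torus \cite[Thm A]{Ped}. Unlike the first result, the second one requires the transitive action to be fixed. Our first theorem removes this restriction and assumes only an upper bound on the Ricci curvature.

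\begin{thmint}\label{A}
There is $\e(m)>0$ with the following property. If $M^m=\fG/\fH$ carries a metric $g\in\cM^{\fG}$ with
$$\rho(g)\,\l_1(g)<\e(m)\qquad\text{or}\qquad\rho(g)\vol(g)^{2/m}<\e(m)\,,$$
then there is a closed subgroup $\fH\subsetneq\fK\subset\fG$ such that $\fK/\fH$ is a torus. Moreover, if $M$ is not a torus, the following are equivalent:
\begin{itemize}
\item[i)] $\cM^{\fG}_1$ contains a divergent sequence with Ricci curvature bounded from above;
\item[ii)] $\cM^{\fG}_1$ contains a divergent sequence with $|\Rm|\to0$;
\item[iii)] such a subgroup $\fK$ exists.
\end{itemize}
\end{thmint}

The implication from (iii) to (ii) is the familiar shrinking of the fibers. In (i), the hypothesis cannot be replaced by $\sec\geq0$, nor by $\scal=0$ (Example \ref{ex2}). An upper Ricci bound is enough because of the following quantitative form of Bochner's theorem.

\begin{thmint}\label{B}
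Every $g\in\cM^{\fG}$ satisfies $|\Rm(g)|_g\leq60\sqrt m\,2^m\rho(g)$.
\end{thmint}

The Gap Theorem of B\"ohm, Lafuente and Simon \cite[Thm 4]{BLS} states that $|\Rm|\leq C(m)|\Ric|$ on every homogeneous space. It is proved by contradiction, and its authors ask for an algebraic proof. Theorem \ref{B} provides one in the compact case, with an explicit constant and a one-sided hypothesis. The one-sided statement fails without compactness, as hyperbolic space shows. We do not treat the non-compact problem, and we do not know the optimal dependence of the constant on $m$.

\smallskip
Our main result describes the metrics themselves. Let $\ga\subset\gg$ be an $\Ad(\fH)$-invariant abelian subalgebra. Since $[\gh,\ga]$ is both contained in $\ga$ and orthogonal to it, $\ga$ commutes with $\gh$. Hence $\ga$ acts on $\gm$ and on tensors over $\gm$, and we denote this action by a dot. Given a $g$-orthonormal basis $(E_i)$ of $\gm$, write $E_i=T_i+N_i$ with $T_i\in\ga$ and $Q(N_i,\ga)=0$, and set
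\begin{equation}\label{Phi}
\Phi(g,\ga):=\sum_i|N_i|_Q^2+\sum_{i,j}\big|[N_i,N_j]_{\gm}\big|_g^2+\Big(\sum_{i,j}|T_i\cdot T_j\cdot g|_g^2\Big)^{1/2}.
\end{equation}
Let also $\omega=\omega(g,\ga)\in[0,+\infty]$ be the infimum of $(\sum_i\chi(T_i)^2)^{1/2}$ over the non-zero differences $\chi$ of two weights of $\ga$ on $\gg^{\mathbb C}$. If $\fA:=\exp(\ga)$ is closed, then $\fK:=\fH\fA$ is a closed subgroup and $\fK/\fH$ is a torus or a point. In that case the average $\bar g$ of $g$ over $\Ad(\fA)$ is $\Ad(\fK)$-invariant, so it makes $\fG/\fH\to\fG/\fK$ a Riemannian submersion.

\begin{thmint}\label{C}
Let $g\in\cM^{\fG}$.
\begin{itemize}
\item[a)] For every $\Ad(\fH)$-invariant abelian subalgebra $\ga$, we have $|\Rm(g)|_g\leq C(m)\,\Phi(g,\ga)$.
\item[b)] For every $\delta\in(0,\frac12]$ there is such a subalgebra, with $\exp(\ga)$ closed, for which
$$\Phi(g,\ga)\leq C\rho(g)\,,\qquad|g-\bar g|_g\leq\min\{\delta,\,C\rho(g)\,\omega^{-2}\}\,,\qquad|\Rm(\bar g)|_{\bar g}\leq C\rho(g)\,,$$
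where $C=C(m,\delta)$.
\end{itemize}
In particular $\rho(g)$, $|\Rm(g)|_g$ and $\inf_{\ga}\Phi(g,\ga)$ agree up to factors depending only on $m$.
\end{thmint}

Thus a bound on $\inf_{\ga}\Phi$ is necessary and sufficient for a curvature bound. The rate $\omega^{-2}$ is optimal (Example \ref{ex1}). For sequences we get the following.

\begin{corint}\label{D}
Let $(g^{(n)})\subset\cM^{\fG}$ have Ricci curvature bounded from above. After passing to a subsequence and pulling back by $\fG$-equivariant diffeomorphisms, there is a single $\Ad(\fH)$-invariant abelian subalgebra $\ga$, with $\exp(\ga)$ closed, such that
$$\sup_n\Phi(g^{(n)},\ga)<+\infty\qquad\text{and}\qquad\big|g^{(n)}-\bar g^{(n)}\big|_{g^{(n)}}\to0\,.$$
The metrics $\bar g^{(n)}$ have bounded curvature, and the metrics they induce on $\fG/\fK$ are bounded from below by a fixed metric. If $\l_1(g^{(n)})\to0$, then $\fK\neq\fH$.
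\end{corint}

In \cite[Thm 4.3]{Ped}, the approach to a submersion metric is expressed by limiting conditions on eigenvalues and structure constants. We recover these, with a rate, in Remark \ref{rem}. Nearby metrics with extra symmetry go back to Cheeger, Fukaya and Gromov \cite{CFG}. Using that theory, Krishnan and Pediconi \cite{KP} obtained a closed collapsing torus and symmetrized metrics on a fixed $\fG/\fH$, assuming bounds on the diameter, on the curvature and on all its derivatives. They also identify the limit spaces, which we do not discuss.

\smallskip
Finally, we turn to positive Ricci curvature.

\begin{thmint}\label{E}
Let $g\in\cM^{\fG}$ satisfy $\sigma g\leq\Ric(g)\leq g$ with $\sigma>0$.
\begin{itemize}
\item[a)] We have $g\geq C(m)^{-1}\sigma\,Q|_{\gm}$.
\item[b)] If $\gg$ is semisimple, then also $g\leq C(m,\sigma)\,Q|_{\gm}$.
\end{itemize}
\end{thmint}

Part (a) immediately implies the Palais-Smale condition for the scalar curvature on $\{\scal\geq\e>0\}\subset\cM^{\fG}_1$. The proof of this condition in \cite[Thm A]{BWZ} relies on Cheeger-Colding theory, and an algebraic proof is asked for in \cite[Sec 1]{Ped} and \cite[Problem 9]{BK}. For semisimple $\gg$, Theorem \ref{E} also shows that every invariant metric with $\Ric(g)=g$ is $C(m)$-bi-Lipschitz to the standard metric. Krishnan, Wolff and Zarei \cite{KWZ} proved uniform bounds of this kind on families of torus bundles, for Einstein metrics with an additional right torus symmetry. A non-collapsing theorem for the homogeneous generalized Ricci flow, based on the Ricci formula and on a lemma about triples in a compact Lie algebra, appears in \cite[Sec 6]{GRF}. We could consult only part of that preprint, and we claim no priority for a qualitative form of (a) on a fixed space.

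\smallskip
Section \ref{sec2} fixes the notation and states three lemmas on compact Lie algebras, which are proved in Appendix \ref{app}. Section \ref{sec3} contains the basic estimate and the proof of Theorem \ref{B}. In Section \ref{sec4} we select the subalgebra $\ga$. In Section \ref{sec5} we prove Theorem \ref{C}, Corollary \ref{D} and Theorem \ref{A}, and we give examples. Theorem \ref{E} is proved in Section \ref{sec6}.

\section{Preliminaries and notation}\label{sec2}

\subsection{Invariant metrics and their Ricci curvature}\hfill\par

On $\gg$, the symbol $|\cdot|$ denotes the $Q$-norm, and subscripts such as $X_{\gm}$, $X_{\ga}$ denote $Q$-orthogonal projections. By the choice of $Q$, the Hilbert-Schmidt norm of $\ad X$ is at most $|X|$, so $|[X,Y]|\leq|X||Y|$. Almost effectiveness gives $d:=\dim\gg\leq m(m+1)/2$. Hence, for given $m$, there are finitely many pairs $(\gg,Q)$ up to isomorphism. Unless otherwise stated, the letter $C$ and the constants in $O(\cdot)$ depend only on $m$. The squared norm of a tensor is the sum of the squares of all its components in an orthonormal basis.

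Given $g\in\cM^{\fG}$, we choose a $Q$-orthonormal basis $(e_i)$ of $\gm$ with $g(e_i,e_j)=\l_i\delta_{ij}$ and $\l_1\leq\dots\leq\l_m$. We set
$$E_i:=\frac{e_i}{\sqrt{\l_i}}\,,\qquad c_{ijk}:=Q([e_i,e_j],e_k)\,,\qquad c_i:=\sum_j\big|[e_i,e_j]_{\gh}\big|^2.$$
The $c_{ijk}$ are totally skew-symmetric, and the eigenspaces of $g$ are $\Ad(\fH)$-invariant. Since $-\Tr(\ad e_i)^2=2c_i+\sum_{j,k}c_{ijk}^2$, the formula \cite[Cor 7.38]{Bes} gives
\begin{equation}\label{ric}
r_i:=\Ric(g)(E_i,E_i)=\frac{c_i}{\l_i}+\frac14\sum_{j,k}c_{ijk}^2\,\frac{\l_i^2-(\l_j-\l_k)^2}{\l_i\l_j\l_k}\,.
\end{equation}
Under $g\mapsto tg$, the quantities $\rho$, $|\Rm|$, $\Phi$ and $\omega^2$ are all divided by $t$.

\subsection{Invariant connections}\hfill\par

Invariant connections on $M$ correspond to $\Ad(\fH)$-equivariant linear maps $\Lambda:\gm\to\End(\gm)$, see \cite[Ch X]{KN}. The derivative of an invariant tensor in the direction $X$ is obtained by letting $\Lambda(X)$ act on it. The torsion and the curvature are
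\begin{equation}\label{nomizu}
\Lambda(X)Y-\Lambda(Y)X-[X,Y]_{\gm}\qquad\text{and}\qquad[\Lambda(X),\Lambda(Y)]-\Lambda([X,Y]_{\gm})-\ad([X,Y]_{\gh})\,.
\end{equation}
For the Levi-Civita connection $\nabla$ of $g$,
\begin{equation}\label{LC}
g(\Lambda(E_i)E_j,E_k)=\frac{c_{ijk}}{2\sqrt{\l_i\l_j\l_k}}\,(\l_j+\l_k-\l_i)\,.
\end{equation}
We write $R_{ijkl}:=g(R(E_i,E_j)E_k,E_l)$, so that $\Ric_{jk}=\sum_iR_{ijki}$.

\subsection{Algebraic tools}\hfill\par

If $L$ is an endomorphism of a Euclidean or Hermitian space, with self-adjoint part $L^{\rm s}$, then
\begin{equation}\label{HS}
\|L\|_{\rm HS}^2=2\|L^{\rm s}\|_{\rm HS}^2-\operatorname{Re}\Tr(L^2)\,.
\end{equation}
So $L$ is controlled by $L^{\rm s}$ and by its eigenvalues. If $L_1,\dots,L_r$ are commuting skew-adjoint operators, then $\la L_iv_j,L_jv_i\ra=\la L_jv_j,L_iv_i\ra$ for all vectors $v_1,\dots,v_r$, and hence
\begin{equation}\label{hodge}
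\sum_{i,j}\|L_iv_j\|^2=\sum_{i<j}\|L_iv_j-L_jv_i\|^2+\Big\|\sum_iL_iv_i\Big\|^2.
\end{equation}

\begin{lemma}\label{triple}
Let $\kappa:=4d^{3/2}$. For all $X,Y,Z\in\gg$,
$$Q([X,Y],Z)^2\leq\kappa\,|[X,Y]|\,|[Y,Z]|\,|[Z,X]|\,.$$
\end{lemma}

\begin{lemma}\label{commuting}
Let $r\leq m$ and let $X_1,\dots,X_r\in\gg$ satisfy $|[X_i,X_j]|\leq\delta^2$ for all $i,j$. Then there is a maximal abelian subalgebra $\gt$ with $\dist(X_i,\gt)\leq C\delta$ for all $i$.
\end{lemma}

\begin{lemma}\label{jordan}
There is a universal $\e_0\in(0,1)$ with the following property. If $\fL\subset\fG$ is a closed subgroup with Lie algebra $\gl$, then any two elements of $\{X\in\gl^{\perp}:|X|<\e_0,\ \exp X\in\fL\}$ commute.
\end{lemma}

The first two lemmas use the grouping of eigenvalues of Pearcy and Shields \cite{PS}. Lemma \ref{triple} plays the role of B\"ohm's estimate for almost abelian subspaces, see \cite{Bo1} and \cite[Appendix A]{Ped}. Lemma \ref{jordan} is the classical argument of Frobenius for Jordan's theorem.

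\section{Upper bounds on the Ricci curvature}\label{sec3}

\subsection{A weighted trace of the Ricci tensor}\hfill\par

B\"ohm's algebraic proof of Bochner's theorem \cite[Sec 2]{Bo2} tests the Ricci tensor in one preferred direction. We test it on all eigenvectors of $g$, with geometrically increasing weights. Set
$$\cE:=\cE_1+\cE_2\,,\qquad\cE_1:=\sum_i\frac{c_i}{\l_i}\,,\qquad\cE_2:=\sum_{i<j<k}c_{ijk}^2\,\frac{\l_k-\l_j+\l_i}{\l_i\l_j}\,.$$
All the summands are non-negative.

\begin{prop}\label{basic}
We have $\cE\leq2^{m+1}\rho(g)$ and $|\Ric(g)|_g\leq2m\rho(g)+\frac12\cE$.
\end{prop}

\begin{proof}
For $i<j<k$ put $x:=\l_j+\l_k-\l_i$, $y:=\l_i+\l_k-\l_j$ and $z:=\l_i+\l_j-\l_k$. Then
\begin{equation}\label{xyz}
\max\{|z|,\l_i\}\leq y\leq\l_k\leq x\,.
\end{equation}
By \eqref{ric}, and as in Milnor's three-dimensional formula \cite{Mil}, this triple contributes to $(r_i,r_j,r_k)$ the vector
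\begin{equation}\label{milnor}
\frac{c_{ijk}^2}{2\l_i\l_j\l_k}\,(yz,\,xz,\,xy)\,.
\end{equation}
Since $k\geq3$, we get $2^iyz+2^jxz+2^kxy\geq(2^k-2^j-2^i)xy\geq2\l_ky$. Therefore
$$0\leq\cE\leq\sum_i2^ir_i\leq(2^{m+1}-2)\rho(g)\,.$$
Similarly, $yz+xz+xy\geq yz\geq-\l_ky$ gives $\scal(g)\geq-\frac12\cE$. The sum of the absolute values of the Ricci eigenvalues is at most $2m\rho(g)-\scal(g)$, which proves the second claim.
\end{proof}

In particular, if $\Ric(g)\leq g$, then for $i\leq j\leq k$
\begin{equation}\label{first}
c_i\leq C\l_i\,,\qquad c_{ijk}^2\leq C\l_j\,,\qquad c_{ijk}^2(\l_k-\l_j)\leq C\l_i\l_j\,.
\end{equation}

\begin{remark}\label{rem}
Consider a sequence with $\Ric(g)\leq g$ and convergent eigenbases. By the first two inequalities in \eqref{first}, the eigenvectors with $\l_i\to0$ span in the limit an abelian subalgebra commuting with $\gh$. The third reads $c_{ijk}^2(\l_k/\l_j-1)\leq C\l_i$. This is a quantitative form of conditions (A) and (B) of \cite[Thm 4.3]{Ped}.
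\end{remark}

\subsection{The full curvature tensor}\hfill\par

\begin{proof}[Proof of Theorem \ref{B}]
Let $J\in\End(\gm)$ be the $\Ad(\fH)$-equivariant map with $Je_i=E_i$, and consider the connection $\Lambda'(X):=J\circ\pr_{\gm}\circ\ad X\circ J^{-1}$. Put $b_X:=\pr_{\gh}\circ\ad X|_{\gm}$. By \eqref{nomizu} and the Jacobi identity, the curvature of $\Lambda'$ is
$$R'(X,Y)=J(b_X^Tb_Y-b_Y^Tb_X)J^{-1},$$
with transposes taken with respect to $Q$. So $|R'|_g\leq2\cE_1$. By \eqref{LC}, the tensor $S:=\Lambda-\Lambda'$ has components
$$S_{ijk}=\frac{c_{ijk}}{2\sqrt{\l_i\l_j\l_k}}\Big(\big(\sqrt{\l_j}-\sqrt{\l_k}\big)^2-\l_i\Big)\,.$$
It is skew in the last two indices and all its traces vanish. For a triple $i<j<k$, the last factor takes the values
$$\big(\sqrt{\l_k}-\sqrt{\l_j}\big)^2-\l_i\,,\qquad y-2\sqrt{\l_i\l_k}\,,\qquad z-2\sqrt{\l_i\l_j}\,,$$
each on two permutations. By \eqref{xyz}, their moduli are at most $1$, $2$ and $3$ times $\sqrt{y\l_k}$. Hence $|S|_g^2\leq7\cE_2$. Comparing the two curvatures,
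\begin{equation}\label{RS}
R_{ijkl}=\nabla_iS_{jkl}-\nabla_jS_{ikl}+F_{ijkl}\,,\qquad F(X,Y):=R'(X,Y)-[S_X,S_Y]\,,
\end{equation}
and $|F|\leq2\cE_1+2|S|^2\leq14\cE$. Tracing \eqref{RS} gives $\Ric_{jk}=\sum_l\nabla_lS_{jkl}+f_{jk}$, with $|f|\leq\sqrt m\,|F|$.

Invariant vector fields on $M$ have constant, hence zero, divergence. So we may integrate by parts pointwise. The Bianchi identity $\sum_i\nabla_iR_{ijkl}=\nabla_l\Ric_{jk}-\nabla_k\Ric_{jl}$ yields
$$|\Rm|^2-\la\Rm,F\ra=2\sum R_{ijkl}\nabla_iS_{jkl}=-4\sum(\nabla_l\Ric_{jk})S_{jkl}=4\la\Ric,\Ric-f\ra\,.$$
The right-hand side is at most $(2|\Ric|+\sqrt m\,|F|)^2$. Therefore $|\Rm|\leq2|\Ric|+2\sqrt m\,|F|$, and Proposition \ref{basic} gives
$$|\Rm|\leq4m\rho(g)+29\sqrt m\,\cE\leq60\sqrt m\,2^m\rho(g)\,.\qedhere$$
\end{proof}

\subsection{Short eigenvectors}\hfill\par

For small eigenvalues, Lemma \ref{triple} improves \eqref{first} by a full order.

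\begin{prop}\label{short}
There is $\e_1=\e_1(m)\in(0,1)$ such that, if $\Ric(g)\leq g$ and $\l_i,\l_j\leq\e_1$, then
$$[\gh,E_i]=0\qquad\text{and}\qquad|[E_i,E_j]|\leq C\,.$$
\end{prop}

\begin{proof}
The constants in this proof are independent of $\e_1$, which is chosen small in terms of them. Starting from the last index with $\l_i\leq\e_1$, let $r$ be the first index such that $r=m$ or $\l_{r+1}\geq2\l_r$. Then $\l_r\leq2^m\e_1$. For $i,j\leq r$ put $b_{ij}:=|[e_i,e_j]|$. By \eqref{first},
\begin{equation}\label{gap}
b_{ij}^2\leq C\e_1\,,\qquad\sum_{k>r}c_{ijk}^2\leq C_1\e_1^{-1}\l_i\l_j\,.
\end{equation}

Let $Z\in\gh$ and $u:=\max_{i\leq r}|[Z,e_i]|$. Since $\ad Z$ preserves the span of $e_1,\dots,e_r$, Lemma \ref{triple} gives, for $i\leq r$,
$$|[Z,e_i]|^2=\sum_{j\leq r}Q([e_i,e_j],Z)^2\leq C\sqrt{\e_1}\,u^2.$$
So $u=0$. This proves the first claim, and shows that $[e_i,e_j]_{\gh}=0$ for $i,j\leq r$.

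For $t\in[0,\l_r]$ set
$$\l_i(t):=\max\{\l_i,t\}\,,\qquad\beta(t):=\max_{i,j\leq r}\frac{b_{ij}^2}{\l_i(t)\l_j(t)}\,,\qquad\theta(t):=m\kappa\l_r\sqrt{\beta(t)}\,.$$
By Lemma \ref{triple}, $c_{ijk}^2\leq\kappa\beta(t)^{3/2}\l_i(t)\l_j(t)\l_r$ for $i,j,k\leq r$. Together with \eqref{gap}, this gives
$$\beta(t)\leq C_1\e_1^{-1}+\theta(t)\beta(t)\,.$$
Whenever $\theta(t)\leq\frac12$, we get $\beta(t)\leq2C_1\e_1^{-1}$ and hence $\theta(t)\leq C\sqrt{\e_1}\leq\frac14$. Moreover $\theta(\l_r)=m\kappa\max b_{ij}\leq\frac12$. By continuity $\theta(0)\leq\frac12$, and so $\beta(0)\leq2C_1\e_1^{-1}$.
\end{proof}

From now on, an index $i$ is called {\it short} if $\l_i\leq\e_1$, and {\it long} otherwise. For $s\in[0,\l_m]$, let $g_s$ be the inner product on $\gg$ for which $\gh,e_1,\dots,e_m$ are mutually orthogonal, $g_s=Q$ on $\gh$, and
$$g_s(e_i,e_i)=\mu_i:=1+\min\{\l_i,s\}\,.$$
We write $\|\cdot\|_s$ for its norm and its operator norm. Notice that $g_0=Q$ and $g_{\l_m}=Q+g$, where $g$ is extended by zero on $\gh$.

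\begin{lemma}\label{norms}
If $\Ric(g)\leq g$, the following hold for every $s$:
\begin{itemize}
\item[i)] $\|[X,Y]\|_s\leq C\|X\|_s\|Y\|_s$ for all $X,Y\in\gg$;
\item[ii)] $\|E_i\|_s\leq C$ if $i$ is long, and $\|[E_i,E_j]\|_s\leq C$ if $i$ and $j$ are short;
\item[iii)] the $g_s$-symmetric part of $\ad E_i$ has norm at most $C$ for every $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $i\leq j\leq k$. If $\mu_k\neq\mu_j$, then $\l_j<s$, so $\mu_i\geq\l_i$ and $\mu_j\geq\l_j$. Hence \eqref{first} gives in all cases
\begin{equation}\label{mu}
c_{ijk}^2(\mu_k-\mu_j)\leq C\min\{\l_i,\mu_i\}\,\mu_j\,.
\end{equation}
So $c_{ijk}^2\mu_k/(\mu_i\mu_j)\leq C+1$, and this is the largest squared $g_s$-structure constant of the triple. The structure constants involving $\gh$ are at most $1$, because $\ad\gh$ preserves the eigenspaces of $g$. This proves (i).

The first part of (ii) is clear. For short $i\leq j$, use $\mu_k\leq2+\max\{\l_k-\l_j,0\}$, Proposition \ref{short} and \eqref{first}.

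For long $i$, claim (iii) follows from (i) and (ii). For short $i$, the map $\ad E_i$ kills $\gh$ and preserves $\gm$. For $j<k$, the square of the $(j,k)$ entry of its symmetric part is
$$\frac{c_{ijk}^2(\mu_k-\mu_j)^2}{4\l_i\mu_j\mu_k}\leq\frac{c_{ijk}^2(\mu_k-\mu_j)}{\l_i\mu_j}\,.$$
If $i\leq j$, this is bounded by \eqref{mu}. If $j<i$, it is at most $\|[E_i,e_j]\|_s^2$, which is bounded by (ii).
\end{proof}

\section{Saturated subalgebras and balanced subalgebras}\label{sec4}

\subsection{Saturated subalgebras}\hfill\par

Weights of abelian subalgebras are taken to be real: $\ad Z$ acts on the weight space $\gg_{\alpha}\subset\gg^{\mathbb C}$ as $\sqrt{-1}\,\alpha(Z)$. Zero is always a weight.

\begin{definition}
A subalgebra $\ga\subset\gg$ is {\it saturated} if, for some maximal abelian subalgebra $\gt$, it is the common kernel in $\gt$ of a possibly empty set of differences of weights of $\gt$.
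\end{definition}

Saturated subalgebras are permuted by $\Ad(\fG)$ and form finitely many orbits under the identity component $\fG^{o}$. Since weights exponentiate to characters, $\fA=\exp(\ga)$ is a closed torus.

Let $\pi(X)F:=[\ad X,F]$ be the representation of $\gg$ on $\End(\gg)$. We denote by $P$ the orthogonal projection of $\gg$ onto the centralizer of $\ga$, and by $\Pi$ the orthogonal projection of $\End(\gg)$ onto the commutant $\cC$ of $\ad\ga$. Both are given by averaging over $\fA$.

Suppose that $\pi(X)\Pi=0$. Since $\ad\gt\subset\cC$, the space $[X,\gt]$ is central, hence zero, and $X\in\gt$. If a difference $\alpha-\beta$ of weights of $\gt$ vanishes on $\ga$, then $\cC^{\mathbb C}$ contains a non-zero map $\gg_{\beta}\to\gg_{\alpha}$, so $(\alpha-\beta)(X)=0$. Thus the kernel of $X\mapsto\pi(X)\Pi$ is $\ga$. As there are finitely many orbits,
\begin{equation}\label{bicomm}
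\dist(X,\ga)\leq C\,\|\pi(X)\Pi\|\qquad\text{for all }X\in\gg\,.
\end{equation}

Now fix $g\in\cM^{\fG}$. For any abelian $\ga$, write $E_i=T_i+N_i$ as in the Introduction, and let $\cX$ be the set of non-zero differences of weights of $\ga$. Set
$$\eta(\ga):=\sum_i|N_i|^2\,,\qquad|\chi|_g^2:=\sum_i\chi(T_i)^2\,,\qquad\omega(\ga)=\inf_{\chi\in\cX}|\chi|_g\,.$$
We call $\ga$ {\it balanced} if $\sum_i[T_i,E_i]=0$. These notions do not depend on the $g$-orthonormal basis, so they are preserved when $\ga$ is moved by $\Ad(\fH)$.

For $Y\in\gg$, the derivative of $\sum_i|(\Ad(\exp tY)E_i)_{\ga}|^2$ at $t=0$ is $2Q(Y,\sum_i[E_i,T_i])$. Hence {\it a subalgebra which minimizes $\eta$ on its $\fG^{o}$-orbit is balanced}. Moreover, if $\ga$ is saturated and $\chi\in\cX$, then $\ker\chi$ is saturated and, again by finiteness,
\begin{equation}\label{kernel}
\eta(\ker\chi)=\eta(\ga)+|\chi|_g^2/|\chi|_Q^2\leq\eta(\ga)+C_2|\chi|_g^2\,.
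\end{equation}

\subsection{Existence and uniqueness}\hfill\par

\begin{lemma}\label{choice}
Let $\Ric(g)\leq g$ and $\Omega\geq1$. There is a balanced saturated subalgebra $\ga$ with
$$\eta(\ga)\leq C(m,\Omega)\qquad\text{and}\qquad\omega(\ga)^2\geq\Omega^2(1+\eta(\ga))\,.$$
\end{lemma}

\begin{proof}
We have $|E_i|\leq C$ for long $i$. By Proposition \ref{short} and Lemma \ref{commuting}, applied to the short $E_i$, some maximal abelian subalgebra $\gt$ has $\eta(\gt)\leq C$. Put $a:=1+C_2\Omega^2$, and let $\ga$ minimize $a^{\dim\ga}(1+\eta(\ga))$ on the compact set of saturated subalgebras. Then $\ga$ is balanced, and $1+\eta(\ga)\leq Ca^d$ by comparison with $\gt$. For $\chi\in\cX$, comparison with $\ker\chi$ and \eqref{kernel} give $C_2|\chi|_g^2\geq(a-1)(1+\eta(\ga))$.
\end{proof}

\begin{definition}
A subalgebra $\ga$ is {\it $\Omega$-admissible} for $g$ if it is saturated and balanced, with $\eta(\ga)\leq1$ and $\omega(\ga)\geq\Omega$.
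\end{definition}

We have not required invariance under $\Ad(\fH)$. It follows from uniqueness, and this is what makes the constants independent of $\fH$.

\begin{lemma}\label{unique}
If $\Omega$ is large enough in terms of $m$, then each $g\in\cM^{\fG}$ has at most one $\Omega$-admissible subalgebra. In particular, such a subalgebra is $\Ad(\fH)$-invariant.
\end{lemma}

\begin{proof}
Let $\ga$ and $\ga'$ be $\Omega$-admissible, and mark with a prime the objects attached to $\ga'$. Set $Y_i:=T_i'-T_i=N_i-N_i'$ and $\tau:=(\sum_i|Y_i|^2)^{1/2}\leq2$. From $[T_i',T_j']=0$ and $\sum_i[Y_i,E_i]=0$ we get
$$[T_i,Y_j]-[T_j,Y_i]=-[Y_i,Y_j]\,,\qquad\sum_i[T_i,Y_i]=\sum_i[Y_i,N_i]\,.$$
By \eqref{hodge}, $\sum_{i,j}|[T_i,Y_j]|^2\leq C\tau^2$. The non-zero weights of $\ga$ belong to $\cX$, so
\begin{equation}\label{u1}
|(1-P)Y_j|\leq C\tau/\Omega\,.
\end{equation}

The non-zero weights of $\ga'$ on $\End(\gg)$ are the elements of $\cX'$. Hence, for $F\in\cC$,
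$$\Omega^2|(1-\Pi')F|^2\leq\sum_i|\pi(T_i')F|^2=\sum_i|\pi(Y_i)F|^2\leq C\tau^2|F|^2.$$
So $(1-\Pi')\Pi$ and its adjoint have norm at most $C\tau/\Omega$. By symmetry, so does $(1-\Pi)\Pi'$. The image of $\pi(Y_j)\Pi=\pi(T_j')\Pi$ is orthogonal to $\cC'$. Averaging over $\fA$, we find
$$\pi(PY_j)\Pi=\Pi\,\pi(Y_j)\Pi=\Pi(1-\Pi')\pi(Y_j)\Pi\,.$$
By \eqref{bicomm} and \eqref{u1}, it follows that $\dist(Y_j,\ga)\leq C\tau/\Omega$.

Finally, for a unit vector $Z\in\ga$, \eqref{bicomm} gives
\begin{equation}\label{u2}
\dist(Z,\ga')\leq C\|\pi(Z)\Pi'\|=C\|\pi(Z)(1-\Pi)\Pi'\|\leq C\tau/\Omega\,.
\end{equation}
Thus $|Q(Y_j,Z)|=|Q(N_j',Z)|\leq C\tau/\Omega$. Altogether $\tau\leq C\tau/\Omega$, so $\tau=0$ for large $\Omega$. Then \eqref{u2} gives $\ga\subset\ga'$, and the other inclusion follows by symmetry.
\end{proof}

\section{Proofs of Theorem \ref{A}, Theorem \ref{C} and Corollary \ref{D}}\label{sec5}

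\subsection{The connection of an abelian subalgebra}\hfill\par

Let $\ga$ be an $\Ad(\fH)$-invariant abelian subalgebra, and let $D$ be the invariant connection given by $X\mapsto\ad(X_{\ga})|_{\gm}$. For $X,Y\in\gm$ put $W:=[X-X_{\ga},Y-Y_{\ga}]$. The difference $[X,Y]-W=[X_{\ga},Y]+[X,Y_{\ga}]$ is orthogonal to $\gh+\ga$. So, by \eqref{nomizu}, the torsion and the curvature of $D$ are
\begin{equation}\label{TD}
\Theta(X,Y)=-W_{\gm}\,,\qquad R^D(X,Y)=-\ad(W_{\gh})-\ad\big((W_{\gm})_{\ga}\big)\,.
\end{equation}
The tensor $\Theta$ is $\ga$-invariant, so $D\Theta=0$. Since $[X_{\ga},Y]_{\ga}=0$, we also have
$$D_Xg=X_{\ga}\cdot g\,,\qquad D^2_{X,Y}g=X_{\ga}\cdot Y_{\ga}\cdot g\,.$$
Thus $\Phi(g,\ga)=\eta(\ga)+|\Theta|_g^2+|D^2g|_g$. For $Z\in\ga$, the maps $\Ad(\exp tZ)|_{\gm}$ have determinant one. Differentiating once and twice gives
\begin{equation}\label{det}
\Tr_g(Z\cdot g)=0\,,\qquad|Z\cdot g|_g^2=\Tr_g(Z\cdot Z\cdot g)\,.
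\end{equation}

\begin{lemma}\label{expansion}
Set $g_{kl,ij}:=(T_i\cdot T_j\cdot g)(E_k,E_l)$ and $\Psi:=\eta(\ga)+|\Theta|_g^2+|Dg|_g^2$. Then
\begin{equation}\label{Rexp}
R_{ijkl}=\tfrac12\big(g_{jl,ik}-g_{jk,il}-g_{il,jk}+g_{ik,jl}\big)+O(\Psi)\,.
\end{equation}
If $\ga$ is balanced, then
\begin{equation}\label{Ricexp}
\Ric(g)=-\tfrac12\sum_iT_i\cdot T_i\cdot g+O(\Psi)\,.
\end{equation}
\end{lemma}

\begin{proof}
For $g$-unit vectors $X,Y$ we have $|W|\leq\eta(\ga)$, so both terms of $R^D(X,Y)$ in \eqref{TD} have eigenvalues of modulus at most $\eta(\ga)$. The first is $g$-skew. The symmetric part of the second has norm $\frac12|D_{W_{\gm}}g|_g\leq|\Theta|_g|Dg|_g$. By \eqref{HS}, $R^D=O(\Psi)$.

Let $\Gamma:=\nabla-D$. The Koszul formula reads
$$2g(\Gamma_XY,Z)=D_Xg(Y,Z)+D_Yg(X,Z)-D_Zg(X,Y)+(g*\Theta)(X,Y,Z)\,,$$
where $g*\Theta$ is a signed sum of permutations of $g(\Theta(\cdot,\cdot),\cdot)$. Also,
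$$R(X,Y)=R^D(X,Y)+(D_X\Gamma)_Y-(D_Y\Gamma)_X+[\Gamma_X,\Gamma_Y]+\Gamma_{\Theta(X,Y)}\,.$$
Since $D\Theta=0$ and $g_{kl,ij}=g_{kl,ji}$, we obtain \eqref{Rexp}.

Now consider the invariant one-form
$$Y\longmapsto\sum_iD_{E_i}g(E_i,Y)=-g\Big(\sum_i[T_i,E_i],Y\Big)-\sum_ig(E_i,[T_i,Y])\,.$$
The last sum is the trace of the endomorphism $X\mapsto[X_{\ga},Y]$ of $\gm$, whose square is zero. So the one-form vanishes if $\ga$ is balanced. The one-form $Y\mapsto\Tr_g(D_Yg)$ vanishes by \eqref{det}. Applying $D$ to these two forms, we see that $\sum_ig_{ij,ik}$ and $\sum_ig_{ii,jk}$ are $O(|Dg|_g^2)$. Tracing \eqref{Rexp} then gives \eqref{Ricexp}.
\end{proof}

\subsection{Main results}\hfill\par

By \eqref{Ricexp}, being balanced plays the role of the harmonic gauge of DeTurck and Kazdan \cite{DK}. The continuity argument below is modelled on Uhlenbeck's estimates in Coulomb gauge \cite{Uh}.

\begin{prop}\label{main}
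There is $\Omega_0=\Omega_0(m)$ such that, if $\Ric(g)\leq g$ and $\ga$ is $\Omega_0$-admissible for $g$, then $\ga$ is $\Ad(\fH)$-invariant and
$$\Phi(g,\ga)\leq C\,,\qquad\tfrac12\bar g\leq g\leq2\bar g\,,\qquad|g-\bar g|_g\leq C\omega(\ga)^{-2}\,,\qquad\Phi(\bar g,\ga)\leq C\,.$$
\end{prop}

\begin{proof}
The constants below are independent of $\Omega_0$, which is chosen large in terms of them. Invariance follows from Lemma \ref{unique}. Since $|T_i|\leq C$ for long $i$,
\begin{equation}\label{fast}
\sum_{i\text{ short}}\chi(T_i)^2\geq\tfrac14\Omega_0^2\qquad\text{for all }\chi\in\cX\,.
\end{equation}
Put $U_i:=(1-P)E_i=(1-P)N_i$ and $u(s):=\max_{i\text{ short}}\|U_i\|_s$, with $u=0$ if no index is short. Then $u$ is continuous and $u(0)\leq1$.

\smallskip
{\it Step 1.} Let $\bar g_s$ be the average of $g_s$ over $\fA$. We claim that $u(s)\leq1$ implies
\begin{equation}\label{step1}
\tfrac12\bar g_s\leq g_s\leq2\bar g_s\,,\qquad\|\ad Z\|_s\leq C|Z|\ \text{ for }Z\in\ga\,,\qquad\|\ad N_i\|_s\leq C\ \text{ for all }i\,.
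\end{equation}
Extend $g_s$ to a Hermitian product on $\gg^{\mathbb C}$, and let $i$ be short. By Lemma \ref{norms}, the operator $\ad(PE_i)=\ad E_i-\ad U_i$ has bounded self-adjoint part. It preserves each weight space $\gg_{\alpha}$ of $\ga$, where it equals $\sqrt{-1}\,\alpha(T_i)+\ad(PN_i)$. So $\ad(PN_i)|_{\gg_{\alpha}}$ has bounded self-adjoint part, and its eigenvalues have modulus at most $|N_i|\leq1$. By \eqref{HS}, its norm is at most $C$.

Evaluating the self-adjoint part of $\ad(PE_i)$ on $v\in\gg_{\alpha}$ and $w\in\gg_{\beta}$, we now get
$$|(\alpha-\beta)(T_i)|\,|g_s(v,w)|\leq C\|v\|_s\|w\|_s\,.$$
By \eqref{fast}, $|g_s(v,w)|\leq C\Omega_0^{-1}\|v\|_s\|w\|_s$ whenever $\alpha\neq\beta$. Since $\bar g_s$ is the block diagonal part of $g_s$ with respect to the weight spaces, the first claim in \eqref{step1} follows.

As a consequence, an operator preserving the weight spaces is bounded as soon as its blocks are. This applies to $P$, to $\ad Z$ for unit $Z\in\ga$, and to $\ad(PN_i)$ for short $i$. To get the last claim, write $N_i=PN_i+U_i$ for short $i$ and $N_i=E_i-T_i$ for long $i$, and use Lemma \ref{norms}.

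\smallskip
{\it Step 2.} Assume again that $u(s)\leq1$. For short $i$ and $j$, expanding $[E_i,E_j]$ gives
$$[T_i,U_j]-[T_j,U_i]=(1-P)\big([E_i,E_j]-[N_i,U_j]-[U_i,PN_j]\big)\,.$$
Since $\ga$ is balanced, we also have
$$\sum_{i\text{ short}}[T_i,U_i]=-\sum_{i\text{ long}}[T_i,E_i]\,.$$
By Lemma \ref{norms} and Step 1, both right-hand sides are bounded in $\|\cdot\|_s$. The operators $\ad T_i$ commute and are $\bar g_s$-skew, so \eqref{hodge} gives
\begin{equation}\label{step2}
\|[T_i,U_j]\|_s\leq C\qquad\text{for short }i,j\,.
\end{equation}
Since $PU_j=0$, \eqref{fast} yields $u(s)\leq C/\Omega_0\leq\frac12$. By continuity, $u(s)\leq\frac12$ for all $s$. In particular, \eqref{step1} and \eqref{step2} hold for the norm $\|\cdot\|$ of $g_{\l_m}=Q+g$.

\smallskip
{\it Step 3.} We show that $\Psi\leq C$. Notice that $[T_i,E_j]=[T_i,U_j]$, and that $\|\ad T_i\|\leq C$ for long $i$. So, by Step 2 and Lemma \ref{norms},
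\begin{equation}\label{step3}
\|[T_i,E_j]\|\leq C\qquad\text{unless $i$ is short and $j$ is long.}
\end{equation}
If $i$ and $j$ are both short or both long, write $[N_i,N_j]=[E_i,E_j]-[T_i,E_j]+[T_j,E_i]$. If $i$ is short and $j$ is long, write $[N_i,N_j]=[N_i,E_j]+[T_j,E_i]$. In each case all terms are bounded in $\|\cdot\|$. Hence $|\Theta|_g\leq C$.

Next, let $j\leq k$. We have
$$(T_i\cdot g)(E_j,E_k)=(\l_j-\l_k)\,Q([T_i,E_j],E_k)\,.$$
If $j$ is short, the modulus of this is at most $|g([T_i,E_j],E_k)|$, which is bounded by \eqref{step3}. If $j$ is long, then $\|E_j\|,\|E_k\|\leq C$. In this case we use that $T_i\cdot g=T_i\cdot(Q+g)$, and that $\ad T_i=\ad E_i-\ad N_i$ has bounded symmetric part with respect to $Q+g$. Hence $|Dg|_g\leq C$.

For $v,w\in\gm^{\mathbb C}$ of weights $\alpha,\beta$, the last bound gives $|(\alpha-\beta)(T_i)|\,|g(v,w)|\leq C|v|_g|w|_g$, where $g$ is extended as a Hermitian product. As in Step 1, we conclude that $\frac12\bar g\leq g\leq2\bar g$.

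\smallskip
{\it Step 4.} By Proposition \ref{basic}, $|\Ric(g)|_g\leq C$. So \eqref{Ricexp} and Step 3 give $|\sum_iT_i\cdot T_i\cdot g|_g\leq C$. Decompose the tensor $g$ into weight vectors for $\ga$, namely $g=\bar g+\sum_{\chi\in\cX}g_{\chi}$. The summands are $\bar g$-orthogonal, and therefore
$$\sum_{i,j}|T_i\cdot T_j\cdot g|_{\bar g}^2=\sum_{\chi\in\cX}|\chi|_g^4\,|g_{\chi}|_{\bar g}^2=\Big|\sum_iT_i\cdot T_i\cdot g\Big|_{\bar g}^2\leq C\,.$$
This gives both $\Phi(g,\ga)\leq C$ and $|g-\bar g|_g\leq C\omega(\ga)^{-2}$. When $g$ is replaced by $\bar g$, the first two terms of \eqref{Phi} change by a bounded factor, being squared norms of fixed tensors, and the third vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By \eqref{det}, $|Dg|_g^2\leq m|D^2g|_g$. So $\Psi\leq C\Phi(g,\ga)$, and (a) follows from \eqref{Rexp}.

We prove (b). If $\rho(g)=0$, then $\cE=0$, so $[\gg,\gm]=0$. By almost effectiveness $\gg=\gm$ is abelian, and we take $\ga=\gg$. Otherwise, rescale so that $\rho(g)=1$. Let $\ga$ be given by Lemma \ref{choice} for some $\Omega\geq\Omega_0$, and put $t:=1+\eta(\ga)\leq C(m,\Omega)$. Then $\rho(tg)\leq1$, and $\ga$ is $\Omega$-admissible for $tg$. Applying Proposition \ref{main} to $tg$ and scaling back, we get
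$$\Phi(g,\ga)+\Phi(\bar g,\ga)\leq Ct\,,\qquad|g-\bar g|_g\leq Ct\,\omega(g,\ga)^{-2}\leq C\Omega^{-2}.$$
It remains to choose $\Omega$ with $C\Omega^{-2}\leq\delta$, and to apply (a) to $\bar g$.
\end{proof}

For the next two proofs, notice that the Cauchy-Schwarz inequality gives
\begin{equation}\label{base}
\dist(X,\ga)^2\leq\eta(\ga)\,|X|_g^2\qquad\text{for all }X\in\gm\,.
\end{equation}
Taking $X=e_1$, we see that $\eta(\ga)\l_1<1$ implies $\ga\not\subset\gh$.

\begin{proof}[Proof of Corollary \ref{D}]
Let $k$ be the least integer such that, along some subsequence, there are $k$-dimensional saturated subalgebras with bounded $\eta$. It exists by Lemma \ref{choice}. Pass to that subsequence, and let $\ga^{(n)}$ minimize $\eta$ for $g^{(n)}$ among the $k$-dimensional saturated subalgebras. Each $\ga^{(n)}$ is balanced. By \eqref{kernel} and the minimality of $k$, we have $\omega(g^{(n)},\ga^{(n)})\to+\infty$. After multiplying all the metrics by one large constant, Proposition \ref{main} applies for large $n$. Together with Theorem \ref{C}(a) and \eqref{base}, this proves all the claims with $\ga^{(n)}$ in place of $\ga$.

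The saturated subalgebras form a finite union of compact $\fG^{o}$-orbits, in which the fixed point set of $\fH$ is a compact submanifold. Its tangent space at $\ga$ consists of the $\fH$-fixed vectors in the quotient of $\gg$ by the normalizer of $\ga$. These lift to $\fH$-fixed vectors of $\gg$. Hence the centralizer of $\fH$ in $\fG$ acts on the fixed point set with open, and thus finitely many, orbits. So we may assume that all the $\ga^{(n)}$ lie in one such orbit. Right translations by elements of the centralizer are $\fG$-equivariant diffeomorphisms of $M$, and pulling back by suitable ones makes $\ga^{(n)}$ constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that no subgroup $\fK$ as in the statement exists. Then every $\Ad(\fH)$-invariant abelian subalgebra $\ga$ lies in $\gh$, since otherwise $\fK=\fH\,\overline{\exp(\ga)}$ would do. So Theorem \ref{C}(b) and \eqref{base} give $C\rho(g)\l_1(g)\geq1$ for every $g\in\cM^{\fG}$.

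By Lemma \ref{jordan}, the set $\{X\in\gm:|X|<\e_0,\ \exp X\in\fH\}$ spans an $\Ad(\fH)$-invariant abelian subalgebra, which must therefore be zero. The geodesics of the normal metric $Q|_{\gm}$ through $e\fH$ are the curves $\exp(tX)\fH$ with $X\in\gm$. So this metric has no geodesic loop shorter than $\e_0$, and its sectional curvature is at most $1$. By Klingenberg's lemma and volume comparison, $\vol(Q|_{\gm})\geq C^{-1}$. Hence
$$\rho(g)\vol(g)^{2/m}\geq\rho(g)\l_1(g)\vol(Q|_{\gm})^{2/m}\geq C^{-1}.$$
This proves the first statement, and with it that (i) implies (iii).

Clearly (ii) implies (i). Assume (iii), and let $\gk$ be the Lie algebra of $\fK$. Since $\fK/\fH$ is a torus, $[\gk,\gk]\subset\gh$ (see \cite[Prop 3.2]{Ped}). So $\ga:=\gk\cap\gm$ is central in $\gk$ and $\Ad(\fH)$-invariant. As $M$ is not a torus, $0\neq\ga\neq\gm$. The metrics $tQ|_{\ga}+Q|_{\gk^{\perp}}$, with $0<t\leq1$, have $\Phi\leq C$ and hence bounded curvature. Their volume tends to zero with $t$, and rescaling them to unit volume gives (ii).
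\end{proof}

\subsection{Explicit examples}\hfill\par

\begin{example}\label{ex1}
Let $M=\fG=\mathsf{SU}(2)$. Then $c_{123}^2=\frac12$, and the Ricci tensor is diagonal in the basis $(e_i)$. By \eqref{milnor}, the metric with eigenvalues $(t,1,1+t)$ has Ricci eigenvalues $(0,0,\frac1{1+t})$. As $t\to0$, any $\ga$ with bounded $\Phi(g,\ga)$ is a line converging to $\mathbb Re_1$, so $\omega^2\sim\frac1{2t}$. Since $\bar g$ has a double eigenvalue, $|g-\bar g|_g\geq t/C$. Hence the rate $\omega^{-2}$ in Theorem \ref{C} cannot be improved.

The Berger metric with eigenvalues $(t,1,1)$ has Ricci eigenvalues $(\frac t4,\frac{2-t}4,\frac{2-t}4)$. So the linear dependence on $\sigma$ in Theorem \ref{E}(a) is optimal too.
\end{example}

\begin{example}\label{ex2}
The spaces $S^2\times S^2$ and $\mathsf{SU}(3)/\mathsf T^2$ have positive Euler characteristic, so they are not torus bundles. On the first, products of round metrics give a divergent sequence with $\sec\geq0$. On the second, the metric with eigenvalues $a,b,c$ on the three root planes has
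$$\scal=\frac{6(ab+bc+ca)-a^2-b^2-c^2}{6abc}\,.$$
This vanishes along a curve with $a\to0$, $b=1$ and $c\to3+2\sqrt2$. Normalizing the volume gives a divergent sequence of scalar flat metrics.
\end{example}

\section{Invariant metrics with positive Ricci curvature}\label{sec6}

\begin{proof}[Proof of Theorem \ref{E}]
For (a) it is enough to show that $r_1\leq C\l_1$. This is clear if the index $1$ is long. If it is short, then $c_1=0$ by Proposition \ref{short}, and \eqref{ric} gives
$$r_1\leq\frac{\l_1}2\sum_{1<j<k}\frac{c_{1jk}^2}{\l_j\l_k}\,.$$
If $j$ is long, the summand is at most $\e_1^{-2}$. If $j$ is short, Proposition \ref{short} gives $c_{1jk}^2\leq C\l_1\l_j\leq C\l_j\l_k$. This proves (a).

In the proof of (b), the constants may also depend on $\sigma$. By (a), $Q+g\leq Cg$ on $\gm$. By Myers' theorem, the diameter of $(M,g)$ is at most $C$. Lifting minimal geodesics, we write each element of $\fG^{o}$ as $\gamma(1)h$, where $h\in\fH\cap\fG^{o}$ and $\gamma$ is a path from the identity of length at most $C$ for the left-invariant metric $Q+g$. By Lemma \ref{norms}(i) and Gronwall's inequality, $\Ad(\gamma(1))$ has norm at most $C$ with respect to $Q+g$, while $\Ad(h)$ is an isometry. Hence the average $Q'$ of $Q+g$ over $\Ad(\fG^{o})$ satisfies
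$$C^{-1}Q'\leq Q+g\leq CQ'.$$
The simple ideals of $\gg$ are $Q'$-orthogonal. Let $\gs$ be one of them, and write $Q'|_{\gs}=aQ|_{\gs}$. We must bound $a$.

Let $\fS$ be the adjoint group of $\gs$ and $\fL\subset\fS$ the image of $\fH\cap\fG^{o}$. Its Lie algebra $\gl$ is the projection of $\gh$ to $\gs$. The paths $\gamma$ project to paths in $\fS$ of $Q$-length at most $\delta:=Ca^{-1/2}$, so $\fL$ is $\delta$-dense in $\fS$. We may assume that $\delta$ is small in terms of $m$, since otherwise $a\leq C$.

The orthogonal projection onto $\gl$ is $\fL$-invariant, so it lies within $2\delta$ of its average over $\fS$, which is a scalar. Hence $\gl=0$ or $\gl=\gs$. If $\gl=0$, Lemma \ref{jordan} shows that the ball of radius $\e_0/2$ in $\gs$ lies within $C\delta$ of a commuting set. This is impossible for small $\delta$.

So $\gl=\gs$, and some simple ideal of $\gh$ projects isomorphically onto $\gs$. Let $Z\neq0$ lie in this ideal. Since $\gs$ has finitely many representations of dimension $d$ up to equivalence, $|Z|^2=-\Tr(\ad Z)^2\leq C|Z_{\gs}|^2$. As $Q+g=Q$ on $\gh$, we conclude that
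$$a|Z_{\gs}|^2\leq Q'(Z,Z)\leq C|Z|^2\leq C|Z_{\gs}|^2.\qedhere$$
\end{proof}

\begin{remark}[The Palais-Smale condition]
Let $(g^{(n)})\subset\cM^{\fG}_1$ have scalar curvature in a compact subset of $(0,+\infty)$ and traceless Ricci tensor tending to zero. For large $n$, all the Ricci eigenvalues lie in a fixed compact subset of $(0,+\infty)$. By Theorem \ref{E}(a) and scaling, $\l_1(g^{(n)})$ is bounded away from zero. The product $\l_1\cdots\l_m$ is constant on $\cM^{\fG}_1$, so a subsequence converges.
\end{remark}

\appendix
\section{}\label{app}

\subsection{Proof of Lemma \ref{triple}}\hfill\par

Let $x,y,z$ be the skew-Hermitian operators $\ad X,\ad Y,\ad Z$ on $\gg^{\mathbb C}$. Then $Q([X,Y],Z)=-\Tr([x,y]z)$, and the norms of the brackets are the Hilbert-Schmidt norms of the corresponding commutators. Choose a unitary basis in which $z=\sqrt{-1}\operatorname{diag}(t_1,\dots,t_d)$, with $t_1\leq\dots\leq t_d$. Given $\delta>0$, define
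$$s_1:=t_1\,,\qquad s_{a+1}:=s_a+\max\{t_{a+1}-t_a-\delta,\,0\}\,.$$
Then $|t_a-s_a|\leq d\delta$ and $|s_a-s_b|\leq|t_a-t_b|$. Also $s_a=s_b$ whenever $|t_a-t_b|\leq\delta$. Hence $|s_a-s_b|\leq\delta^{-1}(t_a-t_b)^2$. With $z':=\sqrt{-1}\operatorname{diag}(s_1,\dots,s_d)$ we obtain
\begin{align*}
|\Tr([x,y](z-z'))|&\leq d^{3/2}\delta\,|[X,Y]|\,,\\
|\Tr([x,y]z')|&=\Big|\sum_{a,b}(s_a-s_b)x_{ab}y_{ba}\Big|\leq\delta^{-1}|[Z,X]|\,|[Y,Z]|\,.
\end{align*}
Adding the two estimates and taking the infimum over $\delta$ proves the lemma. \qed

\subsection{Proof of Lemma \ref{commuting}}\hfill\par

We prove the claim inside every subalgebra $\gc\subset\gg$ of maximal rank containing the $X_i$, by induction on $\dim\gc$. There are finitely many such subalgebras up to conjugacy. The center of $\gc$ lies in all its maximal abelian subalgebras, so we may assume that $X_i\in[\gc,\gc]$. Let $X_1$ have the largest norm. If $|X_1|\leq\delta$, any $\gt$ will do.

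Otherwise, by finiteness, the spectral radius $\nu$ of $\ad X_1|_{\gc}$ is at least $\delta/C$. There is $\theta\in[2^{-d-1}\nu,\frac12\nu]$ such that no eigenvalue has modulus in $(\theta,2\theta]$. The eigenspaces with eigenvalues of modulus at most $\theta$ then span the complexification of a proper subalgebra $\gc'\subset\gc$ of maximal rank. Write $X_i=X_i'+X_i''$, with $X_i'\in\gc'$ and $X_i''\perp\gc'$. Then $|X_i''|\leq\theta^{-1}|[X_1,X_i]|\leq C\delta$. Moreover
$$[X_i',X_j']=\big([X_i,X_j]-[X_i'',X_j'']\big)_{\gc'}$$
has norm at most $C\delta^2$. The induction hypothesis, applied to the $X_i'$, concludes the proof. \qed

\subsection{Proof of Lemma \ref{jordan}}\hfill\par

Let $X,Y$ belong to the given set. For small $\e_0$, the operator $\ad X=\log\Ad(\exp X)$ preserves $\gl$. Since also $[X,\gl]\perp\gl$, both $X$ and $Y$ lie in the subalgebra $\gl_0:=\{Z\in\gl^{\perp}:[Z,\gl]=0\}$. Define $Y_0:=Y$ and
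$$\exp Y_{n+1}:=\exp(X)\exp(Y_n)\exp(-X)\exp(-Y_n)$$
by means of the Baker-Campbell-Hausdorff series. For a small universal $\e_0$, we have $Y_n\in\gl_0$ and $|Y_{n+1}|\leq\frac12|Y_n|$. Since $\exp Y_n\in\fL$ and $\fL$ is closed, $Y_n=0$ for large $n$.

Consider the unitary operators $x:=\Ad(\exp X)$ and $y_n:=\Ad(\exp Y_n)$ on $\gg^{\mathbb C}$. Suppose that $x$ commutes with $y_{n+1}$. Then it commutes with $y_nxy_n^{-1}$, so it preserves $y_nV$ for each eigenspace $V$ of $x$. As $\|y_n-1\|<1$, no non-zero vector of $y_nV$ is orthogonal to $V$. Hence $y_nV=V$, and $x$ commutes with $y_n$. By descending induction, $x$ commutes with $y_0$. Taking logarithms, $[X,Y]$ is central, and therefore zero. \qed

\end{document}
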